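\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\sHom}{\mathscr{H}om}
\newcommand{\sExt}{\mathscr{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Locally free resolutions on moduli spaces]{Locally free resolutions on moduli spaces of sheaves over non-algebraic surfaces}
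\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a compact complex surface of algebraic dimension zero and $M$ a compact moduli space of stable torsion-free sheaves on $S$. We prove that every coherent sheaf on $M$ is a quotient of a holomorphic vector bundle, that every perfect complex on $M$ is represented by a bounded complex of vector bundles, and that $D^{b}(Coh(M))$ is equivalent to $D^{b}_{coh}(M)$. The surface need not be K\"ahler, and $M$ may be singular or non-reduced. This extends theorems of Schuster and of Bondal and Van den Bergh from these surfaces to their moduli spaces, and applies in particular to hyperk\"ahler manifolds of every even dimension attached to non-projective K3 surfaces.
\end{abstract}


\maketitle
\tableofcontents

\section{Introduction}

On a projective manifold every coherent sheaf has a finite resolution by vector bundles, because an ample line bundle provides enough of them. Whether this \textit{resolution property} holds on all compact complex manifolds remained open for a long time. Schuster \cite{Sch} proved it for surfaces, and Bondal and Van den Bergh \cite{BVdB} showed that on a surface the bounded derived category $D^{b}(Coh(X))$ of coherent sheaves agrees with the category $D^{b}_{coh}(X)$ of complexes with bounded coherent cohomology. In higher dimension the answer is negative: by a theorem of Voisin \cite{V}, on a very general complex torus of dimension at least three the ideal sheaf of a point has no locally free resolution.

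Besides tori, the basic examples of compact K\"ahler manifolds without non-constant meromorphic functions are hyperk\"ahler, and many of these are moduli spaces of sheaves. Compact moduli spaces of stable sheaves over non-algebraic surfaces were constructed by Toma \cite{T}. For a K3 surface $S$, a Mukai vector $v=(r,\xi,a)$ with $r\geq 2$ prime to $\xi$ and $v^{2}\geq 0$, and a $v$-generic K\"ahler class $\omega$, Perego and Toma \cite{PT} proved that the moduli space $M^{\mu}_{v}(S,\omega)$ of slope-stable sheaves is a deformation of a Hilbert scheme of points, and that it is projective only when $S$ is. They left open whether it is K\"ahler. This was studied by Perego \cite{P} and has recently been answered affirmatively by Liu and Shen \cite{LS}.

Voisin's theorem shows that a K\"ahler metric, even a Ricci-flat one, does not guarantee the existence of resolutions. Moreover, a very general torus is itself a moduli space of line bundles, on the dual torus. We show that moduli spaces over \textit{surfaces} behave in the opposite way.

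In this paper a \textit{compact moduli space of stable sheaves} on a compact complex surface $S$ is a compact Hausdorff complex subspace $M$ of the moduli space of simple sheaves \cite{KO} whose points are torsion-free sheaves, and such that $\Hom(E,E')=0$ for any two distinct points $E,E'$ of $M$. The last condition holds for sheaves which are slope-stable for a K\"ahler or Gauduchon metric and have the same rank, degree and Euler characteristic. It also holds for Gieseker-stable sheaves with the same Hilbert polynomial.

\begin{thm}
\label{thm:main}
Let $S$ be a compact complex surface of algebraic dimension zero, and let $M$ be a compact moduli space of stable sheaves on $S$.
\begin{enumerate}
 \item Every coherent sheaf on $M$ is a quotient of a vector bundle.
 \item Every perfect complex on $M$ is isomorphic in the derived category to a bounded complex of vector bundles.
 \item The functor $D^{b}(Coh(M))\longrightarrow D^{b}_{coh}(M)$ is an equivalence.
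\end{enumerate}
The same holds for a finite product of such moduli spaces, possibly over different surfaces, and for every complex space admitting a projective morphism to such a product.
\end{thm}

A K3 surface has algebraic dimension zero exactly when its N\'eron-Severi lattice is negative definite (possibly zero). For the manifolds of \cite{PT} and for Beauville's two series we obtain the following.

\begin{cor}
\label{cor:hk}
Let $X$ be one of the following manifolds:
\begin{enumerate}
 \item a moduli space $M^{\mu}_{v}(S,\omega)$ as above, or a Douady space $S^{[n]}$, where $S$ is a K3 surface with negative definite N\'eron-Severi lattice;
 \item a generalized Kummer manifold of a two-dimensional complex torus of algebraic dimension zero.
\end{enumerate}
Then every coherent sheaf on $X$ has a resolution by vector bundles of length at most $\dim X$. In particular the Grothendieck groups of vector bundles and of coherent sheaves on $X$ coincide.
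\end{cor}

The proof of Theorem \ref{thm:main} uses no metric. Its starting point is the relative $\Ext$ complex of the universal sheaves on $M\times M$, which degenerates exactly along the diagonal. This complex was used by Mukai \cite{Mu}, by Ellingsrud and Str\o mme \cite{ES} and by Markman \cite{Ma}, and on non-projective K3 surfaces in \cite{PT} and \cite{LS}, mainly through its top Chern class. We use its high tensor powers instead. As integral kernels they compute the identity functor of $M$ in top degree, and the corresponding functors factor through the powers of $S$. This reduces Theorem \ref{thm:main} to the two following statements, which are of independent interest.

\begin{thm}
\label{thm:prod}
Statements {\rm (1)}, {\rm (2)} and {\rm (3)} of Theorem \ref{thm:main} hold on every product of compact complex surfaces of algebraic dimension zero.
\end{thm}

\begin{thm}
\label{thm:push}
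Let $S$ be any compact complex surface and $T$ any compact complex space. The derived direct image on $T$ of a bounded complex of vector bundles on $S\times T$ is isomorphic to a bounded complex of vector bundles.
\end{thm}

Theorem \ref{thm:push} is false if $S$ is replaced by a threefold, since the direct image of the Poincar\'e bundle of a very general three-dimensional torus is a shifted skyscraper sheaf. The same torus shows that Theorem \ref{thm:main} does not extend to threefolds of algebraic dimension zero.

We do not settle the case of surfaces of algebraic dimension one. For K\"ahler surfaces of this kind our argument only reduces the question to the powers of the surface; see Remark \ref{oss:elliptic}. Nor do we treat those deformations of $M^{\mu}_{v}(S,\omega)$ which are not moduli spaces of sheaves.

\section{Covers by vector bundles}

Complex spaces are Hausdorff and possibly non-reduced. Manifolds, and in particular surfaces, are smooth and connected. A vector bundle is a locally free sheaf of finite rank. For a compact complex space $X$ we write $D(X):=D^{b}_{coh}(X)$, and we let $D^{\leq n}(X)$ consist of the objects whose cohomology sheaves $\HH^{i}$ vanish for $i>n$. Tensor products, pull-backs and duals $(\cdot)^{\vee}$ of objects of $D(X)$ are derived. An object is \textit{strictly perfect} if it is isomorphic to a bounded complex of vector bundles.

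We use freely Grauert's coherence theorem, the projection formula and base change for proper maps, and the vanishing of the higher direct images of a coherent sheaf above the fibre dimension (see \cite{BS}).

\subsection{The derived resolution property}

\begin{defn}
A \textit{cover} of $C\in D^{\leq 0}(X)$ is a morphism $V\longrightarrow C$ from a vector bundle which is surjective on $\HH^{0}$. If it exists we say that $C$ is \textit{covered}. The space $X$ has \textit{property} (R) if every object of $D^{\leq 0}(X)$ is covered.
\end{defn}

Thus a sheaf is covered if and only if it is a quotient of a vector bundle. The arguments of this subsection are standard, cf. \cite[Expos\'es I and II]{SGA6}.

\begin{lem}
\label{lem:formal}
Let $X$ be a compact complex space.
\begin{enumerate}
 \item Let $P\longrightarrow Q\longrightarrow V[-n]\longrightarrow P[1]$ be a distinguished triangle, where $V$ is a vector bundle and $P$ is a bounded complex of vector bundles in degrees $>n$. Then $Q$ is isomorphic to a bounded complex of vector bundles in degrees $\geq n$.
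 \item A strictly perfect object of $D^{\leq 0}(X)$ is covered.
 \item Let $C$ be perfect. Suppose that for every $m$ there is a morphism from a strictly perfect object to $C$ whose cone lies in $D^{\leq -m}(X)$. Then $C$ is strictly perfect.
\end{enumerate}
\end{lem}

\proof (1) As $P[1]$ lives in degrees $\geq n$, a morphism $V[-n]\longrightarrow P[1]$ is the same as a homomorphism from $V$ to $\ker(P^{n+1}\to P^{n+2})$. It is therefore a map of complexes, and $Q$ is its shifted cone.

(2) The kernel of a surjection of vector bundles is a vector bundle. Hence the object is represented by a complex $P$ of vector bundles in degrees $\leq 0$, and $P^{0}\longrightarrow P$ is a cover.

(3) Let $C$ have Tor-amplitude in degrees $\geq a$. Choose a bounded complex $P$ of vector bundles and a morphism $P\longrightarrow C$ with cone in $D^{\leq a-2}(X)$. Then $C\simeq\tau_{\geq a}P$. The lowest term $N$ of this truncation satisfies $\mathrm{Tor}_{1}(N,\C_{x})=H^{a-1}(C\otimes\C_{x})=0$ for all $x\in X$, so it is locally free, as are the other terms.\endproof

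\begin{prop}
\label{prop:R}
Let $X$ be a compact complex space with property {\rm (R)}.
\begin{enumerate}
 \item If $V$ is a vector bundle and $N\in D^{\leq -1}(X)$, every morphism $V\longrightarrow N$ vanishes after composition with some surjection of vector bundles $V'\longrightarrow V$.
 \item Every perfect complex on $X$ is strictly perfect.
 \item The functor $D^{b}(Coh(X))\longrightarrow D(X)$ is an equivalence.
 \item If $f:X'\longrightarrow X$ is projective, then $X'$ has property {\rm (R)}.
\end{enumerate}
\end{prop}

\proof (1) Complete the morphism to a triangle $C\longrightarrow V\longrightarrow N$. Then $C\in D^{\leq 0}(X)$ and $\HH^{0}(C)\longrightarrow V$ is onto. Take for $V'$ a cover of $C$.

(2) We may suppose that our perfect complex $C=:C_{0}$ lies in $D^{\leq 0}(X)$. Given $C_{m}\in D^{\leq -m}(X)$, choose a cover $V_{m}\longrightarrow C_{m}[-m]$ and let $C_{m+1}\in D^{\leq -m-1}(X)$ be the cone of $V_{m}[m]\longrightarrow C_{m}$. Define $P_{m}$ by a triangle $P_{m}\longrightarrow C\longrightarrow C_{m}$. The octahedral axiom gives triangles
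\begin{equation}
\label{eq:tower}
P_{m}\longrightarrow P_{m+1}\longrightarrow V_{m}[m].
\end{equation}
Since $P_{0}=0$, part (1) of Lemma \ref{lem:formal} shows that $P_{m+1}$ is isomorphic to a bounded complex of vector bundles in degrees $\geq -m$. We conclude by part (3) of that lemma.

(3) Let $\F,\G$ be coherent and $j\geq 1$. Covering $\F$ and applying (1), we see that every class in $\Ext^{j}(\F,\G)$ is killed by some surjection from a coherent sheaf onto $\F$. This is the effaceability criterion of \cite[3.1.16]{BBD}.

(4) Let $L$ be relatively ample and $C\in D^{\leq 0}(X')$. For $m\gg 0$ the object $Rf_{*}(C\otimes L^{m})$ lies in $D^{\leq 0}(X)$, its $\HH^{0}$ is $f_{*}(\HH^{0}(C)\otimes L^{m})$, and this sheaf generates $\HH^{0}(C)\otimes L^{m}$. A cover $V\longrightarrow Rf_{*}(C\otimes L^{m})$ gives by adjunction a cover $f^{*}V\otimes L^{-m}\longrightarrow C$.\endproof

\subsection{A weaker property}

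We will establish property (R) through the following variant of Proposition \ref{prop:R}(1), in which one degree is given up.

\begin{defn}
A compact complex space $X$ has \textit{property} (E) if every morphism from a vector bundle $V$ to an object of $D^{\leq -2}(X)$ vanishes after composition with some surjection of vector bundles $V'\longrightarrow V$.
\end{defn}

\begin{lem}
\label{lem:E}
Suppose that $X$ has property {\rm (E)}.
\begin{enumerate}
 \item An extension of covered sheaves is covered.
 \item If $C\in D^{\leq 0}(X)$ and $\HH^{0}(C)$ is covered, then $C$ is covered.
 \item The cone of a morphism of strictly perfect objects is strictly perfect.
\end{enumerate}
\end{lem}

\proof (1) Let $0\to\F'\to\F\to\F''\to 0$ be exact. Choose covers $V'\longrightarrow\F'$, with kernel $\G$, and $V''\longrightarrow\F''$. The extension pulls back to a class $e\in\Ext^{1}(V'',\F')$. By (E) we may change $V''$ so that the image of $e$ in $\Ext^{2}(V'',\G)$ is zero. Then $e$ lifts to $\Ext^{1}(V'',V')$, and the corresponding extension is a vector bundle mapping onto $\F$.

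(2) The obstruction to lifting a cover $V\longrightarrow\HH^{0}(C)$ to $C$ is a morphism from $V$ to $(\tau_{\leq -1}C)[1]\in D^{\leq -2}(X)$. By (E) it vanishes for a suitable $V$.

(3) Let $Vect(X)$ be the exact category of vector bundles. For $V,W\in Vect(X)$ and $j\geq 1$, each class in $\Ext^{j}_{X}(V,W)$ is killed by a surjection of vector bundles onto $V$. For $j\geq 2$ this is (E), and for $j=1$ one uses the extension itself. So the groups $\Ext^{j}_{X}(\cdot,W)$ and the Yoneda groups $\Ext^{j}_{Vect(X)}(\cdot,W)$ form two effaceable $\delta$-functors which agree in degree $0$, and the natural map between them is an isomorphism. It follows that $D^{b}(Vect(X))\longrightarrow D(X)$ is fully faithful. Its essential image is then closed under cones.\endproof

The main result of this section lets us pass from torsion sheaves to torsion-free ones. The tensor powers in its first step are used as in Thomason's nilpotence arguments \cite{Th}.

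\begin{prop}
\label{prop:crit}
Let $X$ be a compact complex manifold with property {\rm (E)}, and let $\I\subseteq\OO_{X}$ be a covered coherent ideal with zero set $Y$. Suppose that all coherent sheaves with support in $Y$ are covered. Then every coherent sheaf which is locally free on $X\setminus Y$ is covered.
\end{prop}

\proof We say that a complex is supported on $Y$ if its cohomology sheaves are.

\textit{Step 1. If $C\in D^{\leq 0}(X)$ is supported on $Y$, there are a strictly perfect $Q\in D^{\leq 0}(X)$ supported on $Y$ and a morphism $Q\longrightarrow C$ which is surjective on $\HH^{0}$.}

Choose a cover $u:U\longrightarrow\I$, and let
$$J:=[\cdots\longrightarrow\textstyle\bigwedge^{3}U\longrightarrow\bigwedge^{2}U\longrightarrow U]$$
be the Koszul complex of $u$ without its last term, with $U$ in degree $0$. The map $\epsilon:J\longrightarrow\OO_{X}$ defined by $u$ is a quasi-isomorphism outside $Y$.

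If $\G$ is an $\OO_{X}/\I$-module, then $\epsilon\otimes\G$ is zero as a map of complexes. Now let $C'\longrightarrow C''\longrightarrow C'''$ be a triangle with $\epsilon^{\otimes b}\otimes C'=0$ and $\epsilon^{\otimes c}\otimes C'''=0$. Then $\epsilon^{\otimes c}\otimes C''$ factors through $C'$, and so $\epsilon^{\otimes(b+c)}\otimes C''=0$. The complex $C$ is a finite iterated extension of shifts of coherent $\OO_{X}/\I$-modules. Hence $\epsilon^{\otimes b}\otimes C=0$ for some $b\geq 1$.

By Lemma \ref{lem:E}(2) there is a cover $V\longrightarrow C$. Its composition with $J^{\otimes b}\otimes V\longrightarrow V$ factors through $\epsilon^{\otimes b}\otimes C$, so it is zero. The cover therefore extends to the cone $Q$ of $J^{\otimes b}\otimes V\longrightarrow V$, which has the required properties.

\textit{Step 2. Every coherent sheaf supported on $Y$ is strictly perfect.}

Repeat the proof of Proposition \ref{prop:R}(2), using the objects $Q$ of Step 1 in place of the covers $V_{m}$. All the $C_{m}$ are supported on $Y$, so the construction can be continued indefinitely. The $P_{m}$ are strictly perfect by (\ref{eq:tower}) and Lemma \ref{lem:E}(3). Coherent sheaves on a manifold are perfect, so Lemma \ref{lem:formal}(3) applies.

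\textit{Step 3. Conclusion.}

Let $\F$ be locally free outside $Y$ and let $n:=\dim X$. We construct objects $G_{n},G_{n-1},\dots,G_{0}$ such that:
\begin{enumerate}
 \item[a)] $G_{j}$ has cohomology only in degrees $0,\dots,j$, and $\HH^{i}(G_{j})$ is strictly perfect for $i\geq 1$;
 \item[b)] $G_{j}^{\vee}\in D^{\leq 0}(X)$, and $\F$ is a quotient of $\HH^{0}(G_{j}^{\vee})$.
\end{enumerate}
By Step 2 we may start with $G_{n}:=R\sHom(\F,\OO_{X})$.

Suppose that $G_{j}$ is given, with $j\geq 1$. By Lemmas \ref{lem:formal}(2) and \ref{lem:E}(2) there is a cover $V\longrightarrow G_{j}[j]$. Let $G_{j-1}$ be the cone of $V[-j]\longrightarrow G_{j}$. It has no cohomology in degrees $\geq j$, it has the same cohomology as $G_{j}$ in degrees $<j-1$, and there is an exact sequence
$$0\longrightarrow\HH^{j-1}(G_{j})\longrightarrow\HH^{j-1}(G_{j-1})\longrightarrow V\longrightarrow\HH^{j}(G_{j})\longrightarrow 0.$$
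Hence a) follows from Lemma \ref{lem:E}(3). Property b) follows from the dual triangle $G_{j-1}^{\vee}\longrightarrow G_{j}^{\vee}\longrightarrow V^{\vee}[j]$, because $j\geq 1$.

Finally, $G_{0}$ is a sheaf with $\sExt^{i}(G_{0},\OO_{X})=0$ for all $i>0$. As $X$ is smooth, $G_{0}$ is locally free, and its dual covers $\F$.\endproof

\section{Families of sheaves on a surface}

In this section $S$ is a compact complex surface with canonical bundle $K_{S}$, and $T$ is a compact complex space. We let $p:S\times T\longrightarrow T$ and $q:S\times T\longrightarrow S$ be the projections, and we write $\G_{t}$ for the ordinary restriction of a sheaf $\G$ to $S\times\{t\}$.

\subsection{Direct images}

On a surface both $H^{0}$ and $H^{2}$ are controlled by evaluation at finitely many points. This is a holomorphic form of the stabilization of a family of Fredholm operators used in gauge theory, cf. \cite[Chapter 5]{DK}.

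For a finite set $Z\subseteq S$ with its reduced structure, fix a class
$$\rho_{Z}\in\Ext^{2}(\OO_{Z},\OO_{S})\simeq\bigoplus_{z\in Z}K_{S}(z)^{*}$$
all of whose components are non-zero. We view it as a morphism $\OO_{Z}[-2]\longrightarrow\OO_{S}$. For a coherent sheaf $\G$ on $S\times T$, tensoring $q^{*}\rho_{Z}$ with $\G$ and applying $R^{2}p_{*}$ gives a homomorphism
\begin{equation}
\label{eq:rho}
p_{*}(\G_{|Z\times T})\longrightarrow R^{2}p_{*}\G.
\end{equation}
Both sides are right exact in $\G$. Hence the fibre of (\ref{eq:rho}) at $t$ is the analogous map $\bigoplus_{z\in Z}\G_{t}(z)\longrightarrow H^{2}(S,\G_{t})$. By the functoriality of Serre duality, its transpose is the evaluation map
\begin{equation}
\label{eq:ev}
\Hom(\G_{t},K_{S})\longrightarrow\bigoplus_{z\in Z}\Hom(\G_{t}(z),K_{S}(z)),
\end{equation}
where each line $K_{S}(z)$ is trivialized by $\rho_{Z}$.

\begin{lem}
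\label{lem:points}
For every coherent sheaf $\G$ on $S\times T$ there is a finite set $Z$ such that {\rm (\ref{eq:rho})} is surjective, or equivalently such that {\rm (\ref{eq:ev})} is injective for all $t$. One may choose $Z$ disjoint from any given finite set.
\end{lem}

\proof A non-zero homomorphism $\G_{t}\longrightarrow K_{S}$ is surjective on a dense open set, and $\Hom(\G_{t},K_{S})$ has finite dimension. So for a fixed $t$ there is a set $Z$, avoiding the given points, for which (\ref{eq:ev}) is injective. By Nakayama's lemma (\ref{eq:rho}) is then surjective near $t$. As $T$ is compact, a finite union of such sets works everywhere.\endproof

\proof[Proof of Theorem \ref{thm:push}] Let $\G^{\bullet}$ be a bounded complex of vector bundles on $S\times T$ and put $\G:=\bigoplus_{i}\G^{i}$. Apply Lemma \ref{lem:points} to $\G$ and to $\G^{\vee}\otimes q^{*}K_{S}$. We obtain disjoint finite sets $Z$ and $Z'$ such that, for all $t$,
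\begin{equation}
\label{eq:ZZ}
H^{0}(\G_{t}\otimes\OO_{Z})\longrightarrow H^{2}(\G_{t})\ \text{ is onto},\qquad H^{0}(\G_{t}\otimes\I_{Z'})=0.
\end{equation}
As $Z\cap Z'=\emptyset$, the morphism $\rho_{Z}$ factors as
$$\OO_{Z}[-2]\longrightarrow\I_{Z'}\longrightarrow\OO_{S}.$$
Using injective resolutions and mapping cylinders, represent this diagram by inclusions $A_{2}\subseteq A_{1}\subseteq A_{0}$ of complexes of $\OO_{S}$-modules. Put $A_{j}:=A_{0}$ for $j<0$, $A_{j}:=0$ for $j>2$, and $B_{j}:=A_{j}/A_{j+1}$. Thus
$$B_{0}\simeq\OO_{Z'},\qquad B_{1}\simeq\mathrm{Cone}(\OO_{Z}[-2]\to\I_{Z'}),\qquad B_{2}\simeq\OO_{Z}[-2].$$

The hypercohomology of $\G_{t}\otimes B_{j}$ is concentrated in degree $j$. This is clear for $j=0$ and $j=2$. For $j=1$ it follows from (\ref{eq:ZZ}), since $H^{2}(\G_{t}\otimes\I_{Z'})=H^{2}(\G_{t})$. By base change, $Rp_{*}(\G^{i}\otimes q^{*}B_{j})$ is a vector bundle placed in degree $j$.

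The total complex of $\G^{\bullet}\otimes q^{*}A_{0}$ represents $\G^{\bullet}$. It has a finite decreasing filtration by the subcomplexes $F^{n}:=\sum_{i}\G^{i}\otimes q^{*}A_{n-i}$. The differential of $\G^{\bullet}$ sends $F^{n}$ into $F^{n+1}$, so that
$$F^{n}/F^{n+1}\simeq\bigoplus_{i}(\G^{i}\otimes q^{*}B_{n-i})[-i].$$
Hence $Rp_{*}(F^{n}/F^{n+1})$ is a vector bundle placed in degree $n$. By Lemma \ref{lem:formal}(1) and descending induction, each $Rp_{*}F^{n}$ is isomorphic to a bounded complex of vector bundles in degrees $\geq n$. For $n\ll 0$ this is the assertion.\endproof

The same finite sets give property (E).

\begin{prop}
\label{prop:E}
If $T$ has property {\rm (R)}, then $S\times T$ has property {\rm (E)}.
\end{prop}

\proof A morphism from a vector bundle $V$ to $N'\in D^{\leq -2}(S\times T)$ is the same as a morphism $\phi:\OO_{T}\longrightarrow Rp_{*}N$, where $N:=V^{\vee}\otimes N'$. We have $Rp_{*}N\in D^{\leq 0}(T)$ and $\HH^{0}(Rp_{*}N)=R^{2}p_{*}\G$, with $\G:=\HH^{-2}(N)$.

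Choose two disjoint sets $Z_{1},Z_{2}$ as in Lemma \ref{lem:points} for $\G$. By Schuster's theorem \cite{Sch} every coherent sheaf on $S$ is covered. Dualizing a cover of $\I_{Z_{i}}$ we get a vector bundle $U_{i}$ with a section $u_{i}$ vanishing exactly on $Z_{i}$. The composition $u_{i}\circ\rho_{Z_{i}}$ is zero, since it is given by the values of $u_{i}$ under the isomorphism
$$\Ext^{2}(\OO_{Z_{i}},U_{i})\simeq\bigoplus_{z\in Z_{i}}K_{S}(z)^{*}\otimes U_{i}(z).$$
The section $u:=(u_{1},u_{2})$ of $U:=U_{1}\oplus U_{2}$ vanishes nowhere. By the surjectivity of (\ref{eq:rho}), it induces the zero map $R^{2}p_{*}\G\longrightarrow R^{2}p_{*}(\G\otimes q^{*}U)$.

It follows that $u\circ\phi:\OO_{T}\longrightarrow Rp_{*}(N\otimes q^{*}U)$ factors through the truncation $\tau_{\leq -1}$ of its target. By Proposition \ref{prop:R}(1) it is killed by a surjection $A\longrightarrow\OO_{T}$ from a vector bundle. The surjection $V\otimes q^{*}U^{\vee}\otimes p^{*}A\longrightarrow V$ then kills the given morphism.\endproof

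\subsection{Locally free extensions}

A vector bundle is \textit{irreducible} if it has no non-zero coherent subsheaf of smaller rank. A compact complex surface of algebraic dimension zero carries irreducible vector bundles of arbitrarily large rank, by B\u anic\u a and Le Potier \cite[Th\'eor\`eme 5.3]{BL}. So does every non-algebraic K\"ahler surface, by \cite[Proposition 2.3]{PT}.

If $W$ is irreducible and $G$ is torsion-free with $\rk(G)<\rk(W)$, then
\begin{equation}
\label{eq:irr}
\Hom(G,W)=0=\Hom(W,G).
\end{equation}
Indeed, the image of a non-zero map $G\to W$, or the kernel of a non-zero map $W\to G$, would contradict irreducibility. Such bundles replace ample line bundles in the following relative form of Serre's construction.

\begin{lem}
\label{lem:serre}
Let $W$ be an irreducible vector bundle on $S$ and $\F$ a coherent sheaf on $S\times T$. Suppose that over an open set $T^{\circ}\subseteq T$ the sheaf $\F$ is flat, with torsion-free fibres of rank smaller than $\rk(W)$.
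\begin{enumerate}
 \item Over $T^{\circ}$, the complex $Rp_{*}R\sHom(\F,q^{*}W)$ is a vector bundle placed in degree $1$, with fibres $\Ext^{1}(\F_{t},W)$.
 \item Let $A$ be a vector bundle on $T$, and let
 \begin{equation}
 \label{eq:ext}
 0\longrightarrow q^{*}W\otimes p^{*}A\longrightarrow\V\longrightarrow\F\longrightarrow 0
 \end{equation}
 be an extension such that the induced map $A(t)^{*}\longrightarrow\Ext^{1}(\F_{t},W)$ is onto for every $t\in T^{\circ}$. Then $\V$ is locally free on $S\times T^{\circ}$.
\end{enumerate}
In particular, if $T^{\circ}=T$ then $\F$ is strictly perfect.
\end{lem}

\proof Let $t\in T^{\circ}$ and $F:=\F_{t}$. By (\ref{eq:irr}) and Serre duality we have $\Hom(F,W)=\Ext^{2}(F,W)=0$, and (1) follows by base change.

For the same reason $H^{2}(\sHom(F,W))=\Hom(W,F^{**}\otimes K_{S})^{*}=0$, where $F^{**}$ is the reflexive hull. Therefore both maps
$$A(t)^{*}\longrightarrow\Ext^{1}(F,W)\longrightarrow H^{0}(\sExt^{1}(F,\OO_{S})\otimes W)$$
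are onto. As $\sExt^{1}(F,\OO_{S})$ has finite length, the connecting homomorphism
$$W^{\vee}\otimes A(t)^{*}\longrightarrow\sExt^{1}(F,\OO_{S})$$
of the restriction of (\ref{eq:ext}) to $S\times\{t\}$ is onto too. Its cokernel is $\sExt^{1}(\V_{t},\OO_{S})$. Moreover $\sExt^{2}(\V_{t},\OO_{S})=0$, since $\V_{t}$ is torsion-free. So $\V_{t}$ is locally free, and (2) follows by flatness.

If $T^{\circ}=T$, we take for $A^{\vee}$ the vector bundle of (1). Then
$$\Ext^{1}(\F,q^{*}W\otimes p^{*}A)=H^{0}(T,A^{\vee}\otimes A).$$
The identity defines the \textit{universal extension}, which by (2) is a locally free resolution of $\F$.\endproof

\section{Products of surfaces}

In view of Proposition \ref{prop:R}, Theorem \ref{thm:prod} is a consequence of the following statement.

\begin{prop}
\label{prop:prod}
A product $X=S_{1}\times\cdots\times S_{k}$ of compact complex surfaces of algebraic dimension zero has property {\rm (R)}.
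\end{prop}

\proof We use induction on $k$, the case $k=0$ being trivial. Let $k\geq 1$. For each $i$ we may write $X=S\times T$, where $S=S_{i}$ and $T$ has property (R). We denote by $p$ and $q$ the projections to $T$ and $S$.

By Proposition \ref{prop:E}, $X$ has property (E). So by Lemma \ref{lem:E} the class of covered sheaves is closed under extensions, and it suffices to prove that every coherent sheaf $\F$ is covered.

\textit{Step 1: torsion sheaves.} We argue by induction on the dimension of the support. After filtering $\F$, we may suppose that it is an $\OO_{Y}$-module, where $Y\subsetneq X$ is reduced and irreducible.

If $Y$ were a union of fibres of $p$ for every choice of $i$, then changing one coordinate at a time would give $Y=X$. We can thus choose $i$ so that $Y\neq S\times p(Y)$. Then $\dim Y-\dim p(Y)$ is $0$ or $1$.

In the first case $Y$ is finite over a non-empty open subset of $p(Y)$, and the natural map $p^{*}p_{*}\F\longrightarrow\F$ is onto over this subset. Its image is covered, because $p_{*}\F$ is. Its cokernel has support of smaller dimension, so it is covered by induction. Hence $\F$ is covered.

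In the second case the fibres of $Y\longrightarrow p(Y)$ have no isolated points, so each of them is either $S$ or a curve. A surface of algebraic dimension zero contains only finitely many irreducible curves \cite[Theorem IV.8.2]{BHPV}. Let $\Gamma$ be their union, with the reduced structure. A non-empty open subset of $Y$ lies in $\Gamma\times T$, hence so does $Y$. The curve $\Gamma$ has an ample line bundle $L$, and for $m\gg 0$ the natural map
$$q^{*}L^{-m}\otimes p^{*}p_{*}(\F\otimes q^{*}L^{m})\longrightarrow\F$$
is surjective. The sheaf $L^{-m}$, extended by zero to $S$, is covered by Schuster's theorem, and $p_{*}(\F\otimes q^{*}L^{m})$ is covered on $T$. So $\F$ is covered.

\textit{Step 2: torsion-free sheaves.} Fix any decomposition $X=S\times T$, and let $\F$ be torsion-free. The locus $Y_{1}$ where $\F$ is not locally free has codimension at least $2$, and the locus $Y_{2}$ where its projective dimension exceeds $1$ has codimension at least $3$. So there is an analytic subset $T_{0}\subsetneq T$ such that for $t\in T^{\circ}:=T\setminus T_{0}$ the fibre $S\times\{t\}$ misses $Y_{2}$ and meets $Y_{1}$ in a finite set.

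Along such a fibre $\F$ has local resolutions by two free modules, and these stay exact on the fibre. Hence $\F$ is flat over $T^{\circ}$. The sheaf $\F_{t}$ has projective dimension at most $1$ and is locally free outside a finite set, so it is torsion-free.

Let $W$ be an irreducible vector bundle on $S$ with $\rk(W)>\rk(\F)$, and put $N:=Rp_{*}R\sHom(\F,q^{*}W)$. The sheaf $\HH^{0}(N)=p_{*}\sHom(\F,q^{*}W)$ is torsion-free and vanishes on $T^{\circ}$, so it is zero. Hence a cover $A^{\vee}\longrightarrow\HH^{1}(N)$ defines a morphism $A^{\vee}\longrightarrow N[1]$, that is, an extension (\ref{eq:ext}). By Lemma \ref{lem:serre} its middle term $\V$ is locally free outside $S\times T_{0}$.

The ideal $p^{*}\I_{T_{0}}$ is covered, since $T$ has property (R). The sheaves supported on $S\times T_{0}$ are covered by Step 1. By Proposition \ref{prop:crit} the sheaf $\V$ is covered, and so is its quotient $\F$.

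Every coherent sheaf is an extension of a torsion-free sheaf by a torsion sheaf, so the proof is complete.\endproof

\section{Moduli spaces of stable sheaves}

\subsection{Tensor powers of the universal complex}

We prove a statement about arbitrary families, in which neither stability nor universality plays a role.

\begin{thm}
\label{thm:family}
Let $M$ be a compact complex space and let $S_{1},\dots,S_{l}$ be compact complex surfaces of algebraic dimension zero. For each $i$ let $\E_{i}$ be a coherent sheaf on $S_{i}\times M$, flat over $M$, whose fibres $\E_{i,m}$ are non-zero and torsion-free. Suppose that the first projection
$$\Lambda:=\{(m,m')\in M\times M\,|\,\Hom(\E_{i,m},\E_{i,m'})\neq 0\ \text{for all }i\}\longrightarrow M$$
has finite fibres. Then $M$ has property {\rm (R)}.
\end{thm}

\proof By Lemma \ref{lem:serre} each $\E_{i}$ is strictly perfect. Let $p_{1},p_{2}:M\times M\longrightarrow M$ be the projections and $\delta:M\longrightarrow M\times M$ the diagonal.

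\textit{Step 1: the kernel.} Let $\E_{i}^{(1)}$ and $\E_{i}^{(2)}$ be the pull-backs of $\E_{i}$ to $S_{i}\times M\times M$ through the first and the second copy of $M$. Let $\pi_{i}$ be the projection to $M\times M$, and put
$$\K_{i}:=R\pi_{i*}\big(\E_{i}^{(1)}\otimes(\E_{i}^{(2)})^{\vee}\otimes K_{S_{i}}\big)[2],\qquad\K:=\K_{1}\otimes\cdots\otimes\K_{l}.$$
These complexes are perfect. By base change and Serre duality the derived fibre of $\K_{i}$ at $(m,m')$ is
$$R\Hom(\E_{i,m'},\E_{i,m}\otimes K_{S_{i}})[2]\simeq R\Hom(\E_{i,m},\E_{i,m'})^{*}.$$
Consequently $\K\in D^{\leq 0}(M\times M)$, and the support of $\HH^{0}(\K)$ is $\Lambda$. In particular $\Lambda$ is analytic, and it is finite over $M$ through $p_{1}$. Outside $\Lambda$ the complex $\K^{\otimes k}$ has cohomology only in degrees $\leq -k$.

The trace $\E_{i}\otimes\E_{i}^{\vee}\longrightarrow\OO$ and the isomorphism $H^{2}(K_{S_{i}})\simeq\C$ define a morphism $\delta^{*}\K_{i}\longrightarrow\OO_{M}$. On the fibre of $\HH^{0}$ at $m$ it is the linear form on $\Hom(\E_{i,m},\E_{i,m})^{*}$ given by the identity, so it is onto. Taking tensor products and using adjunction, we obtain for every $k\geq 1$ a morphism
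\begin{equation}
\label{eq:counit}
\K^{\otimes k}\longrightarrow\delta_{*}\OO_{M}
\end{equation}
which is surjective on $\HH^{0}$.

\textit{Step 2: approximation of the identity.} Let $C\in D^{\leq 0}(M)$. Fix $k\geq\dim M+2$, and put
$$G:=\K^{\otimes k}\otimes p_{2}^{*}C,\qquad P:=Rp_{1*}G.$$
Consider the spectral sequence $R^{a}p_{1*}\HH^{b}(G)\Rightarrow\HH^{a+b}(P)$. Its terms with $b>0$ vanish. For $-k<b\leq 0$ the sheaf $\HH^{b}(G)$ is supported on $\Lambda$, so only $a=0$ occurs. For $b\leq -k$ the non-zero terms have total degree $a+b\leq\dim M-k\leq -2$. Therefore
$$P\in D^{\leq 0}(M),\qquad\HH^{0}(P)=p_{1*}\HH^{0}(G).$$

By (\ref{eq:counit}) we have a morphism $G\longrightarrow\delta_{*}C$ which is surjective on $\HH^{0}$. The functor $p_{1*}$ is exact on coherent sheaves supported on $\Lambda$. Hence the induced morphism
\begin{equation}
\label{eq:PC}
P\longrightarrow C
\end{equation}
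is surjective on $\HH^{0}$ as well.

\textit{Step 3: $P$ is strictly perfect.} Let $\Sigma:=(S_{1}\times\cdots\times S_{l})^{k}$. For each of its $kl$ factors, pull back the corresponding sheaf $\E_{i}$ to $\Sigma\times M$, and let $\mathscr{U}$ be the tensor product of these pull-backs. It is strictly perfect. Let $p:\Sigma\times M\longrightarrow M$ and $q:\Sigma\times M\longrightarrow\Sigma$ be the projections.

By the K\"unneth formula, $\K^{\otimes k}$ is the direct image on $M\times M$ of the complex
$$\mathscr{U}^{(1)}\otimes(\mathscr{U}^{(2)})^{\vee}\otimes K_{\Sigma}[2kl]$$
on $\Sigma\times M\times M$. We compute $P$ by pushing forward first along the second copy of $M$, and then along $\Sigma$. The projection formula and flat base change give
$$P\simeq Rp_{*}(\mathscr{U}\otimes q^{*}Q),\qquad Q:=Rq_{*}(\mathscr{U}^{\vee}\otimes p^{*}C)\otimes K_{\Sigma}[2kl].$$

The object $Q$ has bounded coherent cohomology on the manifold $\Sigma$, so it is perfect. By Propositions \ref{prop:prod} and \ref{prop:R}(2) it is strictly perfect, and then so is $\mathscr{U}\otimes q^{*}Q$. Applying Theorem \ref{thm:push} once for each factor of $\Sigma$, we find that $P$ is strictly perfect.

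By Lemma \ref{lem:formal}(2) the object $P$ has a cover. Its composition with (\ref{eq:PC}) is a cover of $C$.\endproof

\subsection{Conclusion}

To apply Theorem \ref{thm:family} to a moduli space we need a quasi-universal family. We obtain it by Mukai's method \cite[Appendix 2]{Mu}, which is also used in \cite{PT}.

\begin{lem}
\label{lem:quasi}
Let $S$ and $M$ be as in Theorem \ref{thm:main}. There is a coherent sheaf on $S\times M$, flat over $M$, whose fibre at each point $E\in M$ is a direct sum of a positive number of copies of $E$.
\end{lem}

\proof Cover $M$ by open sets $M_{\alpha}$ carrying universal families $\F_{\alpha}$. On overlaps these are isomorphic locally on $M$. As the fibres are simple, such an isomorphism is unique up to an invertible function on the base.

Fix a point $s\in S$, and an irreducible vector bundle $W$ whose rank exceeds that of all sheaves in $M$. The construction of the universal extension in Lemma \ref{lem:serre} is local on the base, and gives a vector bundle $\V_{\alpha}$ mapping onto $\F_{\alpha}$. By (\ref{eq:irr}) this extension has no automorphisms, so it is functorial for isomorphisms of $\F_{\alpha}$. Multiplication by a function on the base induces multiplication by the same function on $\V_{\alpha}$.

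Let $A_{\alpha}$ be the restriction of $\V_{\alpha}$ to $\{s\}\times M_{\alpha}$, a vector bundle of positive rank. The isomorphisms induced between the sheaves $\F_{\alpha}\otimes p^{*}A_{\alpha}^{\vee}$ are independent of all choices, so these sheaves glue.\endproof

\proof[Proof of Theorem \ref{thm:main}] Consider a product $M=M_{1}\times\cdots\times M_{l}$ of compact moduli spaces of stable sheaves on surfaces $S_{1},\dots,S_{l}$ of algebraic dimension zero. Let $\E_{i}$ be the pull-back to $S_{i}\times M$ of the family given by Lemma \ref{lem:quasi} for $M_{i}$. The set $\Lambda$ of Theorem \ref{thm:family} is the diagonal, so $M$ has property (R). All the assertions follow from Proposition \ref{prop:R}.\endproof

\proof[Proof of Corollary \ref{cor:hk}] The manifold $M^{\mu}_{v}(S,\omega)$ is compact by \cite{T} and \cite[Theorem 1.1]{PT}, so Theorem \ref{thm:main} applies to it.

For any surface $S$ of algebraic dimension zero, Theorem \ref{thm:family} applies to $S^{[n]}$ with its universal ideal sheaf. Indeed, a homomorphism between the ideals of two subspaces of length $n$ is multiplication by a constant, so it is zero unless the subspaces coincide. A generalized Kummer manifold is a closed submanifold of such a Douady space, and Proposition \ref{prop:R}(4) applies to it.

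In all cases every coherent sheaf on $X$ has a left resolution by vector bundles. As $X$ is smooth, the syzygy of order $\dim X$ is locally free. The statement on Grothendieck groups is the usual consequence of the existence of finite resolutions.\endproof

\begin{oss}
\label{oss:twisted}
Theorems \ref{thm:main} and \ref{thm:family} remain true for families of $\alpha$-twisted sheaves, as considered in \cite{PT}, provided that there is a non-zero $\alpha$-twisted vector bundle $H$ on the surface. Two changes are needed.

First, in Lemmas \ref{lem:serre} and \ref{lem:quasi} one replaces $W$ by $W\otimes H$, with $W$ irreducible of rank larger than $\rk(H)$ times the rank of the fibres. The vanishing (\ref{eq:irr}), which is all that was used, still holds.

Second, the complex $Q$ in the proof of Theorem \ref{thm:family} becomes twisted. The exterior product $H'$ of the duals of the bundles $H$ has the same twist, and $(H')^{\vee}\otimes Q$ is untwisted. For any twisted $C\in D^{\leq 0}$, a cover $V\longrightarrow(H')^{\vee}\otimes C$ gives a twisted cover $V\otimes H'\longrightarrow C$. So the proof of Proposition \ref{prop:R}(2) represents $Q$ by a bounded complex of twisted vector bundles. Then $\mathscr{U}\otimes q^{*}Q$ is untwisted and strictly perfect, as before.
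\end{oss}

\begin{oss}
\label{oss:elliptic}
Let $S$ be a K\"ahler surface of algebraic dimension one, for instance a non-projective elliptic K3 surface. Section 3 applies to $S$ without change. Hence the proofs of this section show that every compact moduli space of stable sheaves on $S$ has property (R), provided that all the powers $S^{k}$ do. The only argument that breaks down is Step 1 of Proposition \ref{prop:prod}, since the curves on $S$ now move in a family. We do not know whether all the $S^{k}$ have property (R) in this case.
\end{oss}

\end{document}
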